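\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Jacobi polynomials with first varying parameter]
{A short proof of the asymptotic formulas for Jacobi polynomials
with first varying parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szehr and Zarouf determined the large $n$ behavior of
$P_n^{(an+\alpha,\beta)}(1-2\lambda^2)$ for all $a>-1$ and
$\lambda\in(0,1)$. We give a short, self-contained proof of their
theorem, including its error terms. A single path of integration serves
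for the oscillatory region, both turning points and both exponential
regions. These five cases correspond to the five relative positions of two
circles. The integrand is controlled by the inequality $1+y\le e^y$, and
each asymptotic formula is read off at one point of the path. The method
of stationary phase is not needed.
\end{abstract}

\maketitle

\section{Introduction}

For real $\alpha$ and $\beta$ the Jacobi polynomial of degree $n$ is
\cite[Section 4.3]{Sze}
\begin{equation}\label{def}
P_n^{(\alpha,\beta)}(x)=\sum_{\mu=0}^n
\binom{n+\alpha}{n-\mu}\binom{n+\beta}{\mu}
\Big(\frac{x-1}{2}\Big)^{\mu}\Big(\frac{x+1}{2}\Big)^{n-\mu}.
\end{equation}
We let the first parameter depend linearly on the degree and study
\[
Q_n=\lambda^{A}P_n^{(A,\beta)}(1-2\lambda^2),\qquad A=an+\alpha,
\]
for fixed $a>-1$ and $\lambda\in(0,1)$. When $\beta=1$ and $A$ is an
integer, the numbers $(1-\lambda^2)Q_n$ are Taylor coefficients of powers
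of the Blaschke factor $(z-\lambda)/(1-\lambda z)$, which accounts for
their role in operator theory \cite{SZ,BFZ}.

The main theorem of Szehr and Zarouf \cite[Theorem 1]{SZ} describes $Q_n$
for every $a>-1$. The answer depends on the position of $a$ relative to
\[
a_-=-\frac{2\lambda}{1+\lambda}\qquad\text{and}\qquad
a_+=\frac{2\lambda}{1-\lambda}.
\]
We list the cases together with related work. The discrepancies among the
older formulas are discussed in \cite{SZ}.
\begin{enumerate}
\item For $a_-<a<a_+$ the sequence oscillates with amplitude of order
$n^{-1/2}$. This region has been approached by Darboux's method
\cite{CI,Iz} and by steepest descent \cite{GS}. The formula of \cite{CI}
is corrected in \cite{FFN}, and complete expansions in the oscillatory
region are derived in \cite{GST}.
\item For $a=a_\pm$ the amplitude has order $n^{-1/3}$. The point $a_+$
already occurs in \cite{SV}. For powers of a Blaschke factor, formulas that
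are uniform near $a_\pm$ are proved in \cite{BFZ}.
\item For $a>a_+$ the decay is exponential; see also \cite{CI,Iz}.
\item For $a<a_-$ it was found in \cite{SZ} that $Q_n$ is exponentially
small when $A$ is an integer and exponentially large when $A$ stays away
from the integers. A related sensitivity appears in the Riemann--Hilbert
analysis of negative parameters \cite{KM,MO}.
\end{enumerate}

The proof in \cite{SZ} takes Cauchy's integral for $Q_n$ around the slit
unit disk. This produces an oscillatory integral and a Laplace integral,
each of which is expanded in three cases. On the unit circle the modulus of
the integrand does not depend on $n$, so the endpoints contribute as well
as the stationary point. The error term in case (1) therefore requires
second-order stationary phase expansions and a cancellation between the two
integrals. The exponential regions require two further circles, whose radii
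are found by optimization.

These steps disappear if the circle is centered at the pole $\lambda$ of
the integrand and has radius $\sqrt{(1-\lambda^2)/(a+1)}$. In case (1) this
circle crosses the unit circle, in case (2) it touches it, in case (3) it
lies inside it and in case (4) it surrounds it. On the new circle the
integrand is exponentially small except where the two circles meet.

The contour itself is known. For $a=0$ it is the circle behind Laplace's
integral for the Legendre polynomials. Haagerup and Schlichtkrull
\cite[Sections 3 and 5]{HS} used it, in the variable $1-2\lambda z$ and
with the same segments along the branch cuts, to prove a uniform upper
bound for Jacobi polynomials with nonnegative parameters. They chose the
radius so that the circle passes through the complex saddle points, and
their concavity argument gives the same bound on the circle as our
inequality \eqref{disks}. Our local tool is the leading term of Perron's
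saddle point theorem \cite{Pe,OS}, which we reprove in a few lines. The
factor $\sin\pi A$ in case (4) comes from the branch cut, as it does in
\cite{SZ}. What we add is the observation that this one contour yields the
whole theorem, including negative $a$ and the two tangent positions.

Section~\ref{sec:main} states the theorem and the integral representation.
Section~\ref{sec:analysis} locates the maximum of the integrand and
computes its contribution. The proof is completed in
Section~\ref{sec:proof}. Section~\ref{sec:ext}, on which the proof does not
depend, gives explicit bounds and exact rates in the cases of exponential
decay.

\section{Main results}\label{sec:main}

\subsection{The asymptotic formulas}

Throughout we write
\begin{gather*}
c=a+1,\qquad \rho=\sqrt{\frac{1-\lambda^2}{c}},\qquad
\xi=\frac{1+\lambda^2-\rho^2}{2\lambda}
=\frac{a+a\lambda^2+2\lambda^2}{2\lambda(a+1)},\\
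\Delta=4c^2\lambda^2(1-\xi^2)
=(1-\lambda^2)\big((a+2)\lambda+a\big)\big((a+2)\lambda-a\big).
\end{gather*}
As $a$ increases, $\rho$ decreases and $\xi$ increases. At $a=a_\pm$ we
have $\rho=1\mp\lambda$ and $\xi=\pm1$. The letter $q$ denotes a number in
$(0,1)$. Like the implied constants, it may depend on
$a,\alpha,\beta,\lambda$ but not on $n$.

\begin{thm}[Szehr--Zarouf]\label{main}
Let $a>-1$, $\lambda\in(0,1)$ and $\alpha,\beta\in\mathbb{R}$, and let
$n\to\infty$.
\begin{enumerate}
\item If $a_-<a<a_+$, put $\varphi=\arccos\xi$ and
$\psi=\Arg(1-\lambda e^{i\varphi})$. Then
\[
Q_n=\sqrt{\frac{2}{\pi n}}\,
\frac{(c(1-\lambda^2))^{-\beta/2}}{\Delta^{1/4}}
\cos\Big(A\varphi+(2n+\beta+1)\psi+\frac{\pi}{4}\Big)+\cO(n^{-3/2}).
\]
\item At the turning points
\[
Q_n=\begin{cases}
K_+n^{-1/3}+\cO(n^{-2/3}), & a=a_+,\\[2pt]
K_-n^{-1/3}\big(\cos\pi A-\sqrt3\,\sin\pi A\big)+\cO(n^{-2/3}), & a=a_-,
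\end{cases}
\]
where
\[
K_\pm=\frac{(1\pm\lambda)^{-\beta}}
{3^{2/3}\,\Gamma(2/3)\,\lambda^{1/3}(1\pm\lambda)^{1/3}}.
\]
\item If $a>a_+$, then $Q_n=\cO(q^n)$, whether or not $A$ is an integer.
\item If $a<a_-$, put $t=-\xi-\sqrt{\xi^2-1}\in(0,1)$. Then
\[
Q_n=-K\sin(\pi A)\,\frac{M^n}{\sqrt n}\big(1+\cO(n^{-1})\big)+\cO(q^n),
\]
where
\[
M=t^{c}\,\frac{1+\lambda t}{t+\lambda}>1,\qquad
K=\sqrt{\frac2\pi}\,\frac{\rho\,t^{\alpha+1}}{|\Delta|^{1/4}(t+\lambda)}
\Big(\frac{1+\lambda t}{1-\lambda^2}\Big)^{\beta}.
\]
In particular, $|Q_n|$ decays exponentially along the $n$ for which $A$ is
an integer. It grows exponentially along every subsequence on which the
distance from $A$ to the integers is bounded away from zero.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{SZ} it is assumed that $\alpha,\beta>-1$, and the assertions of
(3) and (4) are grouped according to whether $A$ is an integer. The phase
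in (1) is written there as
$(n+1)h+(\alpha-a)\varphi+(\beta-1)\psi+\pi/4$, where $h$ is the argument
of $z^{c}(1-\lambda z)/(z-\lambda)$ at $z=e^{i\varphi}$. By \eqref{polar}
below, $h\equiv a\varphi+2\psi$ modulo $2\pi$, so the two formulas agree.
\end{rem}

\begin{rem}
In the arXiv version of \cite{SZ}, whose numbering we follow, the formula
for $a=a_-$ has an additional factor $\pi$ in the denominator. This is a
misprint: combining Propositions 3(2) and 5(2) of that paper also gives the
constant $K_-$ above.
\end{rem}

\subsection{The integral representation}

Using principal branches, put
\[
F(z)=z^{c}\,\frac{1-\lambda z}{z-\lambda},\qquad
G(z)=\frac{z^{\alpha}}{z-\lambda}
\Big(\frac{1-\lambda z}{1-\lambda^2}\Big)^{\beta},\qquad f_n=GF^n.
\]
On the cuts $(-\infty,0]$ and $[1/\lambda,\infty)$ we take boundary values
from above. In particular
\begin{equation}\label{cut}
f_n(x)=-e^{i\pi A}\,|f_n(x)|\qquad(x<0).
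\end{equation}
Let $n$ be so large that $n+A>0$ and $n+\beta>0$. Then $f_n$ is continuous
on the closed upper half-plane, apart from its pole at $\lambda$.

For $r>0$ let $S_r$ be the upper semicircle from $\lambda+r$ to
$\lambda-r$. The path $\gamma_r$ consists of $S_r$, preceded by the segment
from $1/\lambda$ to $\lambda+r$ if $\lambda+r>1/\lambda$, and followed by
the segment from $\lambda-r$ to $0$ if $\lambda-r<0$.

\begin{lem}\label{rep}
For every $r>0$ we have
$\displaystyle Q_n=\frac1\pi\im\int_{\gamma_r}f_n(z)\dd z$.
\end{lem}

\begin{proof}
The residue of $f_n$ at $\lambda$ is the coefficient of $s^n$ in
\[
(1-\lambda^2)^{-\beta}(\lambda+s)^{n+A}(1-\lambda^2-\lambda s)^{n+\beta}.
\]
By the binomial series and \eqref{def} it equals $Q_n$. Since
$f_n(\bar z)=\overline{f_n(z)}$ near $\lambda$, it follows that
$Q_n=\frac1\pi\im\int_{S_\varepsilon}f_n\dd z$ for small $\varepsilon$. By
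Cauchy's theorem we may replace $S_\varepsilon$ by $S_r$ together with the
segments $[\lambda+\varepsilon,\lambda+r]$ and
$[\lambda-r,\lambda-\varepsilon]$. The parts of these segments inside
$[0,1/\lambda]$ can be omitted, because $f_n$ is real there.
\end{proof}

The proof of Theorem~\ref{main} uses only the path $\gamma=\gamma_\rho$,
shown in Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \sh/\rad/\fin/\lab in {0/0.3/0.1/{a>a_+},3/0.6/0/{a=a_+},
  6/1/0/{a_-<a<a_+},9.4/1.4/0/{a=a_-},13.3/1.7/0/{a<a_-}}{
\begin{scope}[shift={(\sh,0)}]
\draw[gray,dashed] (1,0) arc (0:180:1) -- cycle;
\draw[thick] (0.4+\rad,0) arc (0:180:\rad) -- (\fin,0);
\node at (0.4,0) {$\scriptstyle\times$};
\node at (0.2,-0.6) {\small$\lab$};
\end{scope}}
\fill (4,0) circle (2.5pt);
\fill (6.2,0.98) circle (2.5pt);
\fill (8.4,0) circle (2.5pt);
\fill (13.055,0) circle (2.5pt);
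\end{tikzpicture}
\caption{The path $\gamma$ (solid) and the upper half of the unit disk
(dashed) for $\lambda=0.4$. The cross is $\lambda$. The dot is the point
that determines the asymptotics.}
\label{fig}
\end{figure}

\section{Analysis of the integral}\label{sec:analysis}

\subsection{The size of the integrand}

We use two identities. The first follows from
$|1-\lambda z|^2=|z-\lambda|^2+(1-\lambda^2)(1-|z|^2)$ and the second by
differentiation:
\begin{gather}
|F(z)|^2=|z|^{2c}\Big(1+c\,(1-|z|^2)\frac{\rho^2}{|z-\lambda|^2}\Big),
\label{mod}\\
\frac{F'(z)}{F(z)}=\frac cz-\frac{c\rho^2}{(z-\lambda)(1-\lambda z)}
=-\frac{c\lambda\,(z^2-2\xi z+1)}{z(z-\lambda)(1-\lambda z)}.\label{der}
\end{gather}
In particular $|F|=1$ on the unit circle.

\begin{lem}\label{size}
If $a\ge a_-$, then $|F|<1$ at every point of $\gamma$ that is not on the
unit circle. If $a<a_-$, then $|F|<1$ on $\gamma\setminus[-1,0]$, and the
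maximum of $|F|$ on $[-1,0]$ is $M>1$, attained only at $-t$.
\end{lem}

\begin{proof}
Apply $1+y\le e^y$ to $|z|^2$ and to the bracket in \eqref{mod}. This gives
\begin{equation}\label{disks}
|F(z)|^2<\exp\bigg(c\,(1-|z|^2)
\Big(\frac{\rho^2}{|z-\lambda|^2}-1\Big)\bigg)\qquad(|z|\ne1).
\end{equation}
A point of $\gamma\setminus[-1,0]$ has either $|z-\lambda|=\rho$, or
$|z-\lambda|<\rho$ and $|z|>1$. In both cases the exponent is at most $0$.

On $(-1,0)$ the derivative of $|F(x)|$ has the sign of $-(x^2-2\xi x+1)$,
by \eqref{der}. If $a\ge a_-$, then $\xi\ge-1$ and this sign is negative,
so $|F|$ decreases from $|F(-1)|=1$. If $a<a_-$, then $|F|$ increases from
$1$ up to the root $-t$ and decreases afterwards.
\end{proof}

\subsection{The contribution of a maximum}

For a fixed large $k$ we have $f_n=f_kF^{n-k}$ with $f_k$ bounded on
$\gamma_r$. Hence, for any subarc $\sigma$ of $\gamma_r$,
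\begin{equation}\label{trivial}
\int_\sigma f_n\dd z=\cO\big(\max\nolimits_\sigma|F|^n\big).
\end{equation}
The next lemma is a special case of Perron's theorem
\cite[Theorem 1.2]{OS}.

\begin{lem}\label{local}
Suppose that the maximum of $|F|$ on a subarc $\sigma$ of $\gamma_r$, with
either orientation, is attained only at $z_0$. Suppose also that
\[
\log\frac{F(z)}{F(z_0)}\sim-\Big(\frac{z-z_0}{\tau}\Big)^m
\qquad(z\to z_0),
\]
where $\tau$ makes an angle less than $\pi/m$ with the direction of
$\sigma$ at $z_0$.
\begin{enumerate}
\item[(a)] If $\sigma$ starts at $z_0$, then
\[
\int_\sigma f_n\dd z=\Gamma(1+1/m)\,\tau f_n(z_0)\,n^{-1/m}
\big(1+\cO(n^{-1/m})\big).
\]
\item[(b)] If $\sigma$ passes smoothly through $z_0$ and $m=2$, then
\[
\int_\sigma f_n\dd z=\sqrt{\pi}\,\tau f_n(z_0)\,n^{-1/2}
\big(1+\cO(n^{-1})\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $F(z_0)\neq0$, we have $z_0\notin\{0,1/\lambda\}$. So $F$ and $G$
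continue holomorphically and without zeros to a neighborhood of $z_0$.
There the equation $F=F(z_0)e^{-w^m}$ defines a local coordinate $w$ with
$z=z_0+\tau w+\cO(w^2)$, and
\[
f_n\dd z=\tau f_n(z_0)\big(1+Bw+\cO(w^2)\big)e^{-nw^m}\dd w,
\]
where the bracket does not depend on $n$. By \eqref{trivial} we may shorten
$\sigma$ to a small fixed arc at $z_0$, with an error
$\cO(q^n|F(z_0)|^n)$.

In case (a) the other endpoint $w_1$ of this arc satisfies
$|\Arg w_1|<\pi/m$ and $\re w_1^m>0$, hence $|\Arg w_1|<\pi/(2m)$. Deform
the arc into the segment $[0,|w_1|]$ followed by the circular arc from
$|w_1|$ to $w_1$. On the latter $\re w^m\ge\re w_1^m>0$, so it is
negligible too. Now (a) follows from
\[
\int_0^\infty w^{j}e^{-nw^m}\dd w
=\frac1m\,\Gamma\Big(\frac{j+1}{m}\Big)\,n^{-(j+1)/m}.
\]
In case (b) the same deformation on both sides of $z_0$ leaves an integral
over a real interval $[-\delta,\delta]$. The term $Bw$ then integrates to
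zero, and the same formula applies with $j=0$ and $j=2$.
\end{proof}

We shall apply the lemma at a root $z_0$ of $z^2-2\xi z+1$. There
$(z_0-\lambda)(1-\lambda z_0)=\rho^2z_0$, so the last denominator in
\eqref{der} equals $\rho^2z_0^2$. Integrating \eqref{der} from $z_0$ gives
\begin{align}
m&=2,\quad \tau^2=\frac{\rho^2z_0^2}{c\lambda(z_0-\xi)},\quad
|\tau|=\frac{\sqrt2\,\rho\,|z_0|}{|\Delta|^{1/4}}
&&\text{if }\xi\ne\pm1,\label{tau2}\\
m&=3,\quad \tau^3=\frac{3\rho^2}{c\lambda}
&&\text{if }\xi=z_0=\pm1.\label{tau3}
\end{align}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

In each case we start from Lemma~\ref{rep} with $r=\rho$ and locate the
maximum of $|F|$ by Lemma~\ref{size}.

\medskip\noindent
(1) \emph{The circles cross.} Here $1-\lambda<\rho<1+\lambda$, and $\gamma$
meets the unit circle only at $z_0=e^{i\varphi}=\xi+i\sqrt{1-\xi^2}$. We
have $-\pi/2<\psi<0$ and
\begin{equation}\label{polar}
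1-\lambda z_0=\rho e^{i\psi},\qquad
z_0-\lambda=z_0(1-\lambda\bar z_0)=\rho z_0e^{-i\psi}.
\end{equation}
The direction of $\gamma$ at $z_0$ is $iz_0e^{-i\psi}$. It is within
$\pi/4$ of the solution $\tau=\sqrt2\,\rho\,\Delta^{-1/4}z_0e^{3\pi i/4}$
of \eqref{tau2}. By \eqref{polar},
\[
\tau f_n(z_0)=\sqrt2\,\Delta^{-1/4}\big(c(1-\lambda^2)\big)^{-\beta/2}
e^{i(A\varphi+(2n+\beta+1)\psi+3\pi/4)}.
\]
Apply Lemma~\ref{local}(b), take the imaginary part and divide by $\pi$.

\medskip\noindent
(2) \emph{The circles touch.} For $a=a_\pm$ the path meets the unit circle
only at $z_0=\pm1$, an endpoint of $S_\rho$. Since $\rho=1\mp\lambda$ and
$c\rho=1\pm\lambda$, the positive solution $T$ of \eqref{tau3} and the
modulus of the integrand are
\[
T=\rho\Big(\frac{3}{\lambda(1\pm\lambda)}\Big)^{1/3},\qquad
|f_n(\pm1)|=\frac{(1\pm\lambda)^{-\beta}}{\rho}.
\]
With $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$ this gives
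$\frac1\pi\Gamma(4/3)\,T\,|f_n(\pm1)|=\frac{2}{\sqrt3}K_\pm$. The
semicircle, traversed from $z_0$, starts in the direction $i$. Hence
Lemma~\ref{local}(a) applies to it with $\tau=Te^{2\pi i/3}$.

If $a=a_+$, then $\gamma$ starts at $1$ and $f_n(1)>0$. The formula follows
from $\frac{2}{\sqrt3}\im e^{2\pi i/3}=1$.

If $a=a_-$, then $\gamma$ arrives at $-1$ along the semicircle and leaves
along $[-1,0]$, for which $\tau=T$. Apply Lemma~\ref{local}(a) to the
outgoing part and to the reversed incoming part, and subtract. In view of
\eqref{cut}, the coefficient of $K_-n^{-1/3}$ is
\[
\frac{2}{\sqrt3}\im\Big(-e^{i\pi A}\big(1-e^{2\pi i/3}\big)\Big)
=\cos\pi A-\sqrt3\,\sin\pi A .
\]

\medskip\noindent
(3) \emph{The circle lies inside the unit circle.} Here $\rho<1-\lambda$
and $\gamma$ does not meet the unit circle. Thus $\max_\gamma|F|<1$, and
\eqref{trivial} gives the claim.

\medskip\noindent
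(4) \emph{The circle surrounds the unit circle.} Here $\rho>1+\lambda$, so
$\gamma$ ends with the segment $[\lambda-\rho,0]$, where $\lambda-\rho<-1$.
On the rest of $\gamma$ we have $|F|\le q<1$. By \eqref{cut} and
\eqref{trivial},
\[
Q_n=-\frac{\sin\pi A}{\pi}\int_{\lambda-\rho}^0|f_n(x)|\dd x+\cO(q^n).
\]
Lemma~\ref{local}(b) applies to the segment with $z_0=-t>\xi$ and
$\tau=\sqrt2\,\rho t\,|\Delta|^{-1/4}$. As $f_n$ has constant argument
there, the last integral equals
\[
\sqrt{\pi}\,\tau\,|G(-t)|\,\frac{M^n}{\sqrt n}\big(1+\cO(n^{-1})\big)
=\pi K\,\frac{M^n}{\sqrt n}\big(1+\cO(n^{-1})\big).
\]
This completes the proof. \qed

\section{Extensions}\label{sec:ext}

In \cite{SZ} the assertions of exponential decay are accompanied by
explicit bounds and by an asymptotic formula. We show how \eqref{mod} and
\eqref{der} give the bounds for integer $A$, to which
\cite[Theorem 1(3)]{SZ} refers, as well as the formula. Let
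$a\notin[a_-,a_+]$ and put
\[
z_*=\xi-\sqrt{\xi^2-1}.
\]
If $a<a_-$, then $z_*<-1$. If $a>a_+$, then $\lambda<z_*<1$, since
$z^2-2\xi z+1$ equals $\rho^2$ at $\lambda$ and is negative at $1$. By
\eqref{der}, $|F|$ increases on $[z_*,-1]$ in the first case and on
$[z_*,1]$ in the second. It is therefore less than $1$ on that interval,
except at the right endpoint.

\subsection{Explicit upper bounds}

\begin{prop}
Let $\alpha,\beta>-1$, $n\ge1$ and $\lambda<x<1/\lambda$. If $A$ is an
integer, then
\[
(1-\lambda^2)^\beta|Q_n|\le
\frac{x^{\alpha+1}(1+\lambda x)^{\beta+1}}{(1-\lambda x)(x-\lambda)}
\cdot\begin{cases}F(x)^n,&x\le1,\\ |F(-x)|^n,&x\ge1.\end{cases}
\]
\end{prop}

\begin{proof}
The integer $n+A=cn+\alpha$ is nonnegative, so $\lambda$ is the only
singularity of $f_n$ in $|z|<1/\lambda$. Hence its residue $Q_n$ is at most
$x\max_{|z|=x}|f_n|$ in modulus. On this circle $|z-\lambda|\ge x-\lambda$
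and $|1-\lambda z|^\beta\le(1+\lambda x)^{\beta+1}/(1-\lambda x)$. By
\eqref{mod}, $|F|$ is largest at $x$ if $x\le1$ and at $-x$ if $x\ge1$.
\end{proof}

The choices $x=z_*$ for $a>a_+$, and
$x=\min\{|z_*|,1/\lambda-\varepsilon\}$ with small $\varepsilon>0$ for
$a<a_-$, give \cite[Proposition 6(1)]{SZ}.

\subsection{The exact rate of decay}

The next formula is stated in \cite[Section 5]{SZ} as an adaptation of a
result on powers of a Blaschke factor; see \cite[Theorem 1]{BFZ}. It
follows from our lemmas by a change of radius and the concavity argument
of \cite{HS}.

\begin{prop}
If $a>a_+$, or if $a<a_-$ and $n$ runs through values for which $A$ is an
integer, then
\[
Q_n=\frac{\rho\,z_*f_n(z_*)}{\sqrt{2\pi n}\,|\Delta|^{1/4}}
\big(1+\cO(n^{-1/2})\big).
\]
\end{prop}

\begin{proof}
Take $r=|z_*-\lambda|$ in Lemma~\ref{rep}. By \eqref{mod}, $\log|F|^2$ is
on $S_r$ a concave function of $u=|z|^2$. Its derivative at $u=z_*^2$ is
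\[
\frac{c}{z_*^2}-\frac{c\rho^2}{(1-\lambda z_*)^2}
=\frac{c\,(1-z_*^2)}{z_*^2(1-\lambda z_*)}.
\]
For $a>a_+$ this is positive, and $z_*$ has the largest $u$ on $S_r$. For
$a<a_-$ it is negative, and $z_*$ has the smallest $u$. In both cases the
maximum of $|F|$ on $S_r$ is attained only at $z_*$.

For $a>a_+$ the path $\gamma_r$ has no initial segment, and $|F|$ decreases
along the final one by \eqref{der}. For $a<a_-$ the final segment can be
omitted by \eqref{cut}, and $|F|$ increases along the initial one by
\eqref{der}. Thus Lemma~\ref{local}(a) applies to the remaining path,
traversed from $z_*$. Since $z_*<\xi$, formula \eqref{tau2} gives
$\tau=i\sqrt2\,\rho\,|z_*|\,|\Delta|^{-1/4}$. The orientation agrees with
that of $\gamma_r$ exactly when $z_*>0$, which turns $|z_*|$ into $z_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFZ} A.~Borichev, K.~Fouchet and R.~Zarouf, \emph{On the Fourier
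coefficients of powers of a Blaschke factor and strongly annular
functions}, arXiv:2107.00405.

\bibitem{CI} L.-C.~Chen and M.~E.~H.~Ismail, \emph{On asymptotics of Jacobi
polynomials}, SIAM J. Math. Anal. \textbf{22} (1991), 1442--1449.

\bibitem{FFN} B.~J.~Fleming, P.~J.~Forrester and E.~Nordenstam, \emph{A
finitization of the bead process}, arXiv:0902.0709.

\bibitem{GS} W.~Gawronski and B.~Shawyer, \emph{Strong asymptotics and the
limit distribution of the zeros of Jacobi polynomials
$P_n^{(an+\alpha,bn+\beta)}$}, in: Progress in Approximation Theory,
Academic Press, 1991, 379--404.

\bibitem{GST} A.~Gil, J.~Segura and N.~M.~Temme, \emph{Asymptotic
expansions of Jacobi polynomials and of the nodes and weights of
Gauss--Jacobi quadrature for large degree and parameters in terms of
elementary functions}, J. Math. Anal. Appl. \textbf{494} (2021), 124642.

\bibitem{HS} U.~Haagerup and H.~Schlichtkrull, \emph{Inequalities for
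Jacobi polynomials}, Ramanujan J. \textbf{33} (2014), 227--246;
arXiv:1201.0495.

\bibitem{Iz} S.~H.~Izen, \emph{Refined estimates on the growth rate of
Jacobi polynomials}, J. Approx. Theory \textbf{144} (2007), 54--66.

\bibitem{KM} A.~B.~J.~Kuijlaars and A.~Mart\'inez-Finkelshtein,
\emph{Strong asymptotics for Jacobi polynomials with varying nonstandard
parameters}, arXiv:math/0309443.

\bibitem{MO} A.~Mart\'inez-Finkelshtein and R.~Orive,
\emph{Riemann--Hilbert analysis for Jacobi polynomials orthogonal on a
single contour}, arXiv:math/0410320.

\bibitem{OS} C.~O'Sullivan, \emph{Revisiting the saddle-point method of
Perron}, arXiv:1702.03777.

\bibitem{Pe} O.~Perron, \emph{\"Uber die n\"aherungsweise Berechnung von
Funktionen gro{\ss}er Zahlen}, Sitzungsber. Bayer. Akad. Wiss., 1917.

\bibitem{SV} E.~B.~Saff and R.~S.~Varga, \emph{The sharpness of Lorentz's
theorem on incomplete polynomials}, Trans. Amer. Math. Soc. \textbf{249}
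(1979), 163--186.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer.
Math. Soc. Colloq. Publ. 23, 1975.

\bibitem{SZ} O.~Szehr and R.~Zarouf, \emph{On the asymptotic behavior of
Jacobi polynomials with first varying parameter}, arXiv:1605.02509.

\end{thebibliography}

\end{document}
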